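\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cC}{\mathcal C}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zz}{\mathbb Z_{(2)}}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\ol}{\overline}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newenvironment{thm}{{\bf Theorem.\ }\em}{\par}
\newenvironment{prop}{{\bf Proposition.\ }\em}{\par}
\newenvironment{lem}{{\bf Lemma.\ }\em}{\par}
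\newenvironment{cor}{{\bf Corollary.\ }\em}{\par}

\begin{document}
\setcounter{section}{-1}

\title[Weyl--Kac formula for non-symmetrizable superalgebras]
{Enright functor, characteristic two and the Weyl--Kac formula for
non-symmetrizable Kac--Moody superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the denominator identity and the Weyl--Kac and Demazure character
formulae for Kac--Moody superalgebras of non-isotropic type, presented by
Serre relations, with an arbitrary Cartan matrix. This extends the theorem of
Kumar and Mathieu to superalgebras. The proof compares the superalgebra in
characteristic zero with a Kac--Moody algebra in characteristic two.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to compute root multiplicities and characters for
Kac--Moody superalgebras whose Cartan matrix is not symmetrizable. Let $\fg$ be
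a Kac--Moody superalgebra without isotropic simple roots, presented by Serre
relations, and let $V(\lambda)$ be its maximal integrable module of highest
weight $\lambda$. We show in Theorem~\ref{main} that, for every Cartan matrix,
$$
\frac{\prod_{\alpha\in\Delta^+_{\ol 0}}(1-e^{-\alpha})^{\dim\fg_\alpha}}
{\prod_{\alpha\in\Delta^+_{\ol 1}}(1+e^{-\alpha})^{\dim\fg_\alpha}}\;
\ch V(\lambda)=\sum_{w\in W}\sgn(w)\,e^{w(\lambda+\rho)-\rho}.
$$
For $\lambda=0$ this is the denominator identity. We also obtain the Demazure
character formula for $\fg$.

For symmetrizable matrices the displayed formula was proved by Kac~\cite{K} by
means of the Casimir operator. For Lie algebras, Kumar~\cite{Ku1} and
Mathieu~\cite{M1} removed the symmetrizability assumption using the geometry of
Schubert varieties. Gorelik~\cite{G} recently deduced from Kac's formula that a
symmetrizable superalgebra has the same integrable characters as its
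\emph{sibling}, the Lie algebra with the same Cartan matrix. This generalizes
the correspondence between $\osp(1|2n)$ and $\mathfrak o_{2n+1}$ found
in~\cite{RS}. She also points out that no analogue of Kumar's identity has been
established for non-symmetrizable superalgebras. In that case there is no
Casimir operator. There is also no quantum group, so the twist of~\cite{CFLW}
relating siblings is not available.

Our rank one reduction resembles that of Gorelik and Serganova~\cite{GS}. They treat an odd
non-isotropic root through the even $\fsl_2$ attached to it, and they use that
the Enright functor~\cite{En} commutes with restriction, so that it can be
computed in rank one. The same is true of Joseph's Demazure functors~\cite{J}, which we use.
In rank one, the failure of the Demazure character formula is measured by the
Enright functor, and this gives a lower bound for characters
(Proposition~\ref{defect}).

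The matching upper bound comes from characteristic two. It is familiar that
signs disappear there. We need more: the divided powers of the odd generators
of $\osp(1|2)$ are $2$-integral on modules with even weights, and modulo $2$
they multiply like those of $\fsl_2$ (Lemma~\ref{modtwo}). As a result, the
Demazure modules of $\fg$ degenerate to those of its sibling over $\FF$, where
Mathieu's vanishing theorem applies. No vanishing theorem on a supervariety is
needed. In the last section we use Enright functors to extend the character
formula to a class of non-integral weights.

As in the theorem of Kumar and Mathieu, our formulae concern the
Serre-presented algebra and the modules $V(\lambda)$. For non-symmetrizable
matrices we do not prove that $V(\lambda)$ is irreducible, or that $\fg$
coincides with its contragredient quotient. For irreducible modules we get only
the bounds of Corollary~\ref{bounds}. Superalgebras with isotropic simple roots
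are not considered.

\section{Kac--Moody superalgebras of non-isotropic type}

\subsection{Construction}\label{constr}
Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite.
Let $\tau\subset I$ be such that $a_{ij}$ is even for all $i\in\tau$, $j\in I$.
Put $p(i)=1$ for $i\in\tau$ and $p(i)=0$ otherwise. Fix a realization
$(\fh,\{\alpha_i\},\{h_i\})$ of $A$, with $\alpha_j(h_i)=a_{ij}$.

We denote by $\fg$ the complex Lie superalgebra generated by the even abelian
algebra $\fh$ and by elements $e_i,f_i$ of parity $p(i)$, with the relations
\begin{gather}
[h,e_i]=\alpha_i(h)e_i,\qquad [h,f_i]=-\alpha_i(h)f_i,\qquad
[e_i,f_j]=\delta_{ij}h_i,\label{weyl}\\
(\ad e_i)^{1-a_{ij}}e_j=(\ad f_i)^{1-a_{ij}}f_j=0\qquad (i\neq j).\label{serre}
\end{gather}
It follows from~(\ref{weyl}) alone that $(\ad f_i)^{1-a_{ij}}f_j$ is killed by
every $\ad e_k$, and symmetrically. Hence $\fg=\fn^-\oplus\fh\oplus\fn^+$, where
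$\fn^{\pm}$ are presented by~(\ref{serre}). The operators $\ad e_i,\ad f_i$ are
locally nilpotent. We put $\fb=\fh+\fn^+$.

The \emph{sibling} $\fg'$ of $\fg$ is the Lie algebra obtained from the same
matrix and $\tau=\emptyset$. A prime will mark the objects attached to $\fg'$.

\subsubsection{Example}
The matrix
$$A=\begin{pmatrix}2&-2&-2\\-1&2&-1\\-2&-1&2\end{pmatrix},\qquad \tau=\{1\},$$
satisfies our assumptions. It is not symmetrizable, since
$a_{12}a_{23}a_{31}\neq a_{21}a_{32}a_{13}$.

\subsection{Notation}\label{notat}
Let $Q=\sum_i\ZZ\alpha_i$, and extend the parity $p(\alpha_i)=p(i)$ additively
to $Q$. The algebras $\fg$ and $\fg'$ have the same Weyl group $W$, generated by
the simple reflections $s_i$. Fix $\rho$ with $\rho(h_i)=1$ for all $i$, and put
$w.\lambda=w(\lambda+\rho)-\rho$. Let $\Delta^+_{\ol0}$ and $\Delta^+_{\ol1}$ be
the sets of even and odd positive roots of $\fg$. The Weyl denominator is
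$$R=\prod_{\alpha\in\Delta^+_{\ol0}}(1-e^{-\alpha})^{\dim\fg_\alpha}
\prod_{\alpha\in\Delta^+_{\ol1}}(1+e^{-\alpha})^{-\dim\fg_\alpha}
=\bigl(\ch U(\fn^-)\bigr)^{-1}.$$
We use the Demazure operators
$$\partial_i(e^{\mu})=\frac{e^{\mu}-e^{s_i.\mu}}{1-e^{-\alpha_i}}.$$
Inequalities between characters are understood coefficientwise. We write
$x^{(a)}=x^a/a!$, also when $x$ is odd. Modules that differ by a parity change
are identified.

\subsection{Integrable modules}\label{intmod}
Put
$$P^+=\{\lambda\in\fh^*\mid \lambda(h_i)\in\ZZ_{\geq0}\text{ for }i\in I,\ \
\lambda(h_i)\in2\ZZ\text{ for }i\in\tau\}.$$
By the assumption on $A$,
\begin{equation}\label{even}
\mu(h_i)\in2\ZZ\quad\text{for all } i\in\tau,\ \lambda\in P^+,\ \mu\in\lambda+Q.
\end{equation}
Let $M(\lambda)$ be the Verma module, with highest weight vector $v$, and let
$L(\lambda)$ be its simple quotient. For $\lambda\in P^+$ the vectors
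$f_i^{\lambda(h_i)+1}v$ are singular, and
\begin{equation}\label{Vlambda}
V(\lambda):=M(\lambda)\Big/\sum_{i\in I} U(\fn^-)f_i^{\lambda(h_i)+1}v
\end{equation}
is the largest integrable quotient of $M(\lambda)$.

\subsubsection{}\label{KM}
\begin{thm}{\rm(Kumar, Mathieu; see \cite[Thm.~8.3.1]{Ku2}.)}
For every generalized Cartan matrix and every dominant integral weight $\lambda$,
$$R'e^{\rho}\ch V'(\lambda)=\sum_{w\in W}\sgn(w)\,e^{w(\lambda+\rho)}.$$
\end{thm}

\section{Rank one}
In this section we fix $i\in I$ and write $e,f,h,\alpha$ for
$e_i,f_i,h_i,\alpha_i$. Let $\fl_i$ be the subalgebra generated by $\fh,e,f$.
All modules are weight modules on which $h$ has integral eigenvalues. If
$i\in\tau$, these eigenvalues are assumed to be even.

\subsection{The even $\fsl_2$}\label{evensl2}
For $i\notin\tau$ we put $(E,H,F)=(e,h,f)$. For $i\in\tau$ the elements $e,f$
generate $\osp(1|2)$, and we put
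$$E=\tfrac12e^2,\qquad H=\tfrac12h,\qquad F=-\tfrac12f^2.$$
The relation $ef+fe=h$ then gives $[E,f]=-e$, $[e,F]=f$ and $[E,F]=H$. In both
cases $(E,H,F)$ is an $\fsl_2$-triple.

Finite-dimensional $\fl_i$-modules are completely reducible. The simple ones
are the modules $L_i(\mu)$ with $n:=\mu(h)\geq0$. The weights of $L_i(\mu)$ are
$\mu,\mu-\alpha,\dots,\mu-n\alpha$. Each has multiplicity one, and $e$ maps
each weight space except the highest one isomorphically onto the next.

\subsection{Divided powers}\label{divided}
Let $\Zz$ be the ring of rational numbers with odd denominator. Recall that in
$\fsl_2$, on a vector of $h$-weight $m$,
\begin{equation}\label{kostant}
e^{(a)}f^{(b)}=\sum_{t\geq0}\binom{m+a-b}{t}f^{(b-t)}e^{(a-t)}.
\end{equation}

\subsubsection{}\label{modtwo}
\begin{lem}
Let $i\in\tau$, $m\in2\ZZ$ and $a,b\geq0$. There are $c_t\in\Zz$ such that
$$e^{(a)}f^{(b)}=\sum_{t\geq0}c_t\,f^{(b-t)}e^{(a-t)}$$
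on every vector of $h$-weight $m$, and $c_t\equiv\binom{m+a-b}{t}$ modulo $2$.
\end{lem}
\begin{proof}
Put $e^{[2k]}=E^{(k)}$ and $e^{[2k+1]}=eE^{(k)}$, and define $f^{[b]}$ in the
same way using $F$. The numbers $(2k)!/(2^kk!)$ and $2k+1$ are odd. Hence
$e^{[a]}$ and $f^{[b]}$ differ from $e^{(a)}$ and $f^{(b)}$ by units of $\Zz$,
and every unit is congruent to $1$ modulo $2$. So we may work with $e^{[a]}$
and $f^{[b]}$.

On a vector of $h$-weight $2r$ we have the following rules:
\begin{enumerate}
\item[(a)] $e^2=2E$, \ $f^2=-2F$, \ $ef=-fe+2r$;
\item[(b)] $eF^{(l)}=F^{(l)}e+fF^{(l-1)}$, \ \
$E^{(k)}f=fE^{(k)}-eE^{(k-1)}$;
\item[(c)] $E^{(k)}F^{(l)}=\sum_s\binom{r+k-l}{s}F^{(l-s)}E^{(k-s)}$;
\item[(d)] $eE^{(k)}=E^{(k)}e$ and $EE^{(k)}=(k+1)E^{(k+1)}$, and likewise for
$f,F$.
\end{enumerate}
They rewrite $e^{[a]}f^{[b]}$ as an integral combination of the
$f^{[b-t]}e^{[a-t]}$. Indeed, first move the possible factor $f$ to the left of
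$E^{(k)}$ by (b), then apply (c), and finally move the remaining factors $e$ to
the right by (a), (b) and (d).

Now let $e,f$ be the generators of $\fsl_2$, and let $E^{(k)},F^{(l)}$ stand for
$e^{(2k)},f^{(2l)}$. We check that each rule holds modulo $2$ on vectors of even
weight. This is clear for (a) and (d). By~(\ref{kostant}),
\begin{align*}
ef^{(2l)}&=f^{(2l)}e+(2r+1-2l)f^{(2l-1)},\\
e^{(2k)}f&=fe^{(2k)}+(2r+2k-1)e^{(2k-1)}.
\end{align*}
Since $f^{(2l-1)}\equiv ff^{(2l-2)}$ and $e^{(2k-1)}\equiv ee^{(2k-2)}$, this
gives (b). Rule (c) follows from~(\ref{kostant}) and the congruences
$$\binom{2x}{2s}\equiv\binom xs,\qquad \binom{2x}{2s+1}\equiv0\qquad(x\in\ZZ).$$

Thus the same sequence of steps computes $e^{(a)}f^{(b)}$ for $\fsl_2$ modulo
$2$. The elements $f^{(b)}e^{(a)}$ form a basis of the Kostant lattice in
$U(\fsl_2)/U(\fsl_2)(h-m)$. So the resulting coefficients agree modulo $2$ with
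those in~(\ref{kostant}).
\end{proof}

\subsection{Two functors}\label{twofun}
Let $N$ be a finite-dimensional module over the subalgebra generated by $\fh$
and $e$. Consider the induced $\fl_i$-module
$$X=\bigoplus_{b\geq0}f^{(b)}\otimes N.$$

\subsubsection{}\label{defJ}
We denote by $D_iN$ the largest finite-dimensional quotient of $X$. Choose
$c\geq0$ such that the eigenvalues of $h$ on $N$ are at most $c$. Then
$D_iN=X/J$, where
\begin{equation}\label{J}
J=\operatorname{span}\{f^{(b)}e^{(a)}y\mid a,b\geq0,\ y\in X_\mu,\ \mu(h)<-c\}.
\end{equation}
Indeed, $J$ is the submodule generated by these vectors $y$, and it has finite
codimension. Every finite-dimensional quotient of $X$ kills these vectors,
because its $h$-eigenvalues are symmetric about $0$.

\subsubsection{}
Following~\cite[2.2]{GS}, we define the Enright functor by
$$\cC(X)=\{x\in X[F^{-1}]\mid E^sx=0\text{ for }s\gg0\}.$$
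Here $X[F^{-1}]=\bigoplus_{b\in\ZZ}f^b\otimes N$. One has $X\subset\cC(X)$.

\subsection{}\label{defect}
\begin{prop}
One has
$$\ch D_iN=\partial_i(\ch N)+\ch\bigl(\cC(X)/X\bigr).$$
In particular, $\ch D_iN\geq\partial_i(\ch N)$, with equality if and only if
$\cC(X)=X$.
\end{prop}
\begin{proof}
For a weight $\mu$ with $n:=\mu(h)\geq0$ consider the map
$$\varphi_\mu=e^{n+1}\colon N_{s_i.\mu}\to N_\mu.$$
By Frobenius reciprocity, $\Hom_{\fl_i}(X,L_i(\mu))$ is the space of
weight-preserving maps $N\to L_i(\mu)$ commuting with $e$. By~\ref{evensl2},
such a map is determined by its component $N_\mu\to\CC$, and a functional on
$N_\mu$ occurs if and only if it kills the image of $\varphi_\mu$. Therefore
$$[D_iN:L_i(\mu)]=\dim\Coker\varphi_\mu.$$

Put $T=X[F^{-1}]/X$. The operator $E$ is locally nilpotent on $X$, and $F$ is
locally nilpotent on $T$. So $\cC(X)/X$ is the sum of the finite-dimensional
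submodules of $T$. The multiplicity of $L_i(\mu)$ in it is the dimension of the
space of $y\in T_{s_i\mu}$ with $fy=0$ and $e^{n+1}y=0$.

The condition $fy=0$ means that $y=f^{-1}\otimes x$ with $x\in N_{s_i.\mu}$.
Since $y$ is a lowest weight vector of $h$-weight $-n$, the vector $e^{n+1}y$ is
again killed by $f$. Hence it lies in $f^{-1}\otimes N$. For $b>0$ and
$x'\in N$ one has
$$e(f^{-b}\otimes x')\in\pm f^{-b}\otimes ex'+f^{-b-1}\otimes N.$$
It follows that $e^{n+1}y=\pm f^{-1}\otimes e^{n+1}x$, and so
$$[\cC(X)/X:L_i(\mu)]=\dim\Ker\varphi_\mu.$$

Finally, $\partial_i(e^\mu)=\ch L_i(\mu)=-\partial_i(e^{s_i.\mu})$ if
$\mu(h)\geq0$, and $\partial_i(e^\mu)=0$ if $\mu(h)=-1$. Thus
$$\partial_i(\ch N)=\sum_{\mu(h)\geq0}(\dim N_\mu-\dim N_{s_i.\mu})\ch L_i(\mu),$$
and the assertion follows.
\end{proof}

\section{Demazure functors}
From now until Section~\ref{snow} we fix $\lambda\in P^+$. All weights lie in
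$\lambda+Q$, so by~(\ref{even}) the previous section applies to every $i$.

\subsection{Characteristic zero}\label{charzero}
Put $\fp_i=\fb+\fl_i$. For a finite-dimensional weight $\fb$-module $N$ let
$$X_i(N)=U(\fp_i)\otimes_{U(\fb)}N=\bigoplus_{b\geq0}f_i^{(b)}\otimes N.$$
As an $\fl_i$-module this is the module $X$ of~\ref{twofun}. For $j\neq i$,
\begin{equation}\label{ej}
e_j^{(a)}\bigl(f_i^{(b)}\otimes x\bigr)=(-1)^{ab\,p(i)p(j)}\,
f_i^{(b)}\otimes e_j^{(a)}x.
\end{equation}
The next standard lemma says that the Demazure functor commutes with
restriction from $\fp_i$ to $\fl_i$.

\subsubsection{}\label{restr}
\begin{lem}
The subspace $J$ of~(\ref{J}) is a $\fp_i$-submodule of $X_i(N)$. Thus $D_iN$ is
the largest finite-dimensional quotient of the $\fp_i$-module $X_i(N)$.
\end{lem}
\begin{proof}
Write $X=X_i(N)$. Each $e_j^{(a)}$ lies in a finite-dimensional subspace
$Y\subset U(\fp_i)$ stable under the adjoint action of $\fl_i$. The action of
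$Y$ on $X$ gives an $\fl_i$-homomorphism $X\to\Hom_{\CC}(Y,X/J)$. Its target is
finite-dimensional, so it kills $J$. This means that $YJ\subset J$.
\end{proof}

\subsection{Characteristic two}\label{chartwo}
Consider the hyperalgebra of the Lie algebra $\fg'$ over $\FF$, that is, the
reduction modulo $2$ of the Kostant--Tits form of $U(\fg')$. Let $\ol N$ be a
finite-dimensional weight module over its Borel part. The module induced to the
$i$-th minimal parabolic is
$$X_i(\ol N)=\bigoplus_{b\geq0}f_i^{(b)}\otimes\ol N.$$
Here $e_i^{(a)}$ acts by~(\ref{kostant}), and $e_j^{(a)}$ for $j\neq i$ acts
by~(\ref{ej}) without the sign. The arguments of~\ref{defJ} and~\ref{restr}
apply unchanged. So the largest finite-dimensional quotient of $X_i(\ol N)$ is
$D_i\ol N=X_i(\ol N)/\ol J$, with $\ol J$ given by~(\ref{J}).

Fix a sequence $i_1,i_2,\dots$ in $I$. Let $\ol N_0$ be the one-dimensional
module of weight $\lambda$ over $\FF$, and put
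$\ol N_n=D_{i_n}\ol N_{n-1}$.

\subsubsection{}\label{mathieu}
\begin{thm}{\rm(Mathieu \cite{M1}; see also \cite{M2}.)}
For every generalized Cartan matrix,
$$\ch\ol N_n=\partial_{i_n}\cdots\partial_{i_1}(e^\lambda),$$
and the natural maps $\ol N_{n-1}\to\ol N_n$ are injective.
\end{thm}

\subsubsection{Remark}
The module $\ol N_n$ is dual to the space of sections of a line bundle on a
Bott--Samelson variety. The theorem expresses the vanishing of higher
cohomology and the surjectivity of restriction maps. These are proved by the
Frobenius splitting method of~\cite{MR}, with no restriction on the
characteristic.

The theorem is usually stated for reduced words, together with the fact that
$\ol N_n$ depends only on $w=s_{i_n}\cdots s_{i_1}$. The general case follows
by induction. Indeed, if $s_iw<w$, then the module attached to $w$ is already
a module over the $i$-th minimal parabolic. So $D_i$ does not change it, and
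$\partial_i$ does not change its character.

\subsection{}\label{lattice}
We return to the superalgebra $\fg$. Let $N_0$ be the one-dimensional
$\fb$-module of weight $\lambda$, and put $N_n=D_{i_n}N_{n-1}$. By a
\emph{lattice} in $N_n$ we mean the $\Zz$-span of a basis of weight vectors. We
define $\Gamma_0\subset N_0$ to be any lattice, and $\Gamma_n\subset N_n$ to be
the image of $\bigoplus_bf_{i_n}^{(b)}\otimes\Gamma_{n-1}$.

\begin{thm}
For every $n\geq1$ the following hold.

(i) One has $\ch N_n=\partial_{i_n}\cdots\partial_{i_1}(e^\lambda)$.

(ii) The module $\Gamma_n$ is a lattice, stable under $f_{i_n}^{(a)}$ and all
$e_j^{(a)}$. There is a weight-preserving isomorphism
$\Gamma_n/2\Gamma_n\cong\ol N_n$ commuting with these operators. It is
compatible with the natural maps from level $n-1$ to level $n$.

(iii) The natural map $N_{n-1}\to N_n$ is injective.
\end{thm}
\begin{proof}
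We argue by induction. Put $i=i_n$, $N=N_{n-1}$ and $\ol N=\ol N_{n-1}$. We may
assume that $\Gamma_{n-1}$ is a lattice stable under all $e_j^{(a)}$, and that
its reduction modulo $2$ is $\ol N$. This is trivial for $n=1$. In particular,
$\ch N=\ch\ol N$.

Consider
$$\Xi=\bigoplus_{b\geq0}f_i^{(b)}\otimes\Gamma_{n-1}\subset X_i(N).$$
It is stable under the $f_i^{(a)}$, which act by the usual binomial
coefficients. By~(\ref{ej}) it is stable under $e_j^{(a)}$ for $j\neq i$. It is
stable under $e_i^{(a)}$ by~(\ref{kostant}) if $i\notin\tau$, and by
Lemma~\ref{modtwo} and~(\ref{even}) if $i\in\tau$. The same formulae show that
$$\Xi/2\Xi\cong X_i(\ol N),$$
compatibly with all these operators.

Choose $c$ as in~\ref{defJ}. Let $J_\Xi$ be the $\Zz$-span of the vectors
$f_i^{(b)}e_i^{(a)}y$, where $y\in\Xi_\mu$ and $\mu(h_i)<-c$. Then
$\Gamma:=\Xi/J_\Xi$ is a finitely generated $\Zz$-module graded by weights.
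Tensor product is right exact, so~(\ref{J}) gives
$$\Gamma\otimes\CC=D_iN,\qquad \Gamma\otimes\FF=D_i\ol N.$$
By Theorem~\ref{mathieu} and Proposition~\ref{defect},
$$\ch(\Gamma\otimes\FF)=\partial_i(\ch\ol N)=\partial_i(\ch N)
\leq\ch(\Gamma\otimes\CC).$$
On the other hand, a finitely generated $\Zz$-module $G$ satisfies
$\dim G\otimes\CC\leq\dim G\otimes\FF$, with equality only if $G$ is free. We
conclude that $\Gamma$ is free and that $\ch D_iN=\partial_i(\ch N)$. This
proves (i).

Since $\Gamma$ is free, it embeds in $D_iN$. Hence $\Gamma=\Gamma_n$ and
$J_\Xi=\Xi\cap J$. By Lemma~\ref{restr}, $J_\Xi$ is stable under all
$e_j^{(a)}$. So these operators and the $f_i^{(a)}$ descend from $\Xi$ to
$\Gamma_n$. Their reductions modulo $2$ are the operators induced from
$X_i(\ol N)$ on $\ol N_n$. On both sides the natural map is induced by
$x\mapsto1\otimes x$. This proves (ii).

The map $\Gamma_{n-1}\to\Gamma_n$ of free modules is injective modulo $2$, by
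Theorem~\ref{mathieu}. So it is injective, and (iii) follows.
\end{proof}

\subsubsection{Remark}
By Proposition~\ref{defect}, part (i) says that the Enright functor fixes each
of the induced modules $X_{i_n}(N_{n-1})$.

\section{Character formulae}
In this section we assume that every element of $I$ occurs infinitely often in
the sequence $i_1,i_2,\dots$. By Theorem~\ref{lattice}~(iii) we can form the
$\fb$-module $N_\infty=\bigcup_nN_n$.

\subsection{}\label{limit}
\begin{prop}
The $\fb$-action on $N_\infty$ extends to a $\fg$-action, and
$N_\infty\cong V(\lambda)$.
\end{prop}
\begin{proof}
In a finite-dimensional $\fl_i$-module, a vector killed by $e_i$ has
non-negative $h_i$-weight. If its weight is zero, it is $\fl_i$-invariant. We
apply this to the modules $\Hom_{\CC}(N_n,N_m)$, where $n<m$ and $i_n=i_m=i$.

The inclusion $N_n\to N_m$ has weight zero and commutes with $e_i$, so it
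commutes with $f_i$. Hence each $f_i$ is a well-defined operator on $N_\infty$.
The relations~(\ref{weyl}) hold, since each $N_n$ is a $\fp_{i_n}$-module. The
Serre relations for the $e_i$ hold, since $N_\infty$ is a $\fb$-module.

Let $\theta=(\ad f_i)^{1-a_{ij}}f_j$, viewed as an operator on $N_\infty$. Its
restriction to $N_n$ lies in $\Hom_{\CC}(N_n,N_m)$ for large $m$. It is killed
by $\ad e_i$ by~(\ref{weyl}), and its $h_i$-weight is $a_{ij}-2<0$. So
$\theta=0$, and $N_\infty$ is a $\fg$-module.

This module is integrable. It is generated by $N_0$, because
$N_n=\CC[f_{i_n}]N_{n-1}$. Hence there is a surjection
$V(\lambda)\to N_\infty$.

Conversely, $V(\lambda)$ is locally finite over each $\fl_i$. By the universal
property of $D_{i_n}$, any $\fb$-map $N_{n-1}\to V(\lambda)$ extends to a
$\fp_{i_n}$-map $N_n\to V(\lambda)$. Starting from the highest weight line, we
obtain a $\fg$-map $N_\infty\to V(\lambda)$ inverse to the above surjection.
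\end{proof}

\subsection{}\label{main}
\begin{thm}
Let $(A,\tau)$ be as in~\ref{constr}, with $A$ not necessarily symmetrizable,
and let $\lambda\in P^+$.

(i) One has $R=R'$ and $\ch V(\lambda)=\ch V'(\lambda)$.

(ii) One has
$$Re^\rho=\sum_{w\in W}\sgn(w)\,e^{w\rho},\qquad
Re^\rho\ch V(\lambda)=\sum_{w\in W}\sgn(w)\,e^{w(\lambda+\rho)}.$$

(iii) Let $w=s_{i_n}\cdots s_{i_1}$ be a reduced expression, and let
$v_{w\lambda}\in V(\lambda)$ be a non-zero vector of weight $w\lambda$. Then
$$\ch U(\fb)v_{w\lambda}=\partial_{i_n}\cdots\partial_{i_1}(e^\lambda).$$
\end{thm}
\begin{proof}
By Theorem~\ref{lattice} and Proposition~\ref{limit},
$$\ch V(\lambda)=\lim_{n\to\infty}\partial_{i_n}\cdots\partial_{i_1}(e^\lambda).$$
The right-hand side does not involve $\tau$, and the argument also applies to
$\tau=\emptyset$. Hence $\ch V(\lambda)=\ch V'(\lambda)$.

Let $\eta\in\sum_i\ZZ_{\geq0}\alpha_i$. Choose $\lambda\in P^+$ with all
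$\lambda(h_i)$ larger than the height of $\eta$. By~(\ref{Vlambda}),
$$\dim U(\fn^-)_{-\eta}=\dim V(\lambda)_{\lambda-\eta},$$
and the same holds for $\fg'$. Therefore $R=R'$, which completes (i). Now (ii)
follows from Theorem~\ref{KM}, since $V(0)$ is one-dimensional.

For (iii), extend the reduced word to a sequence in which every index occurs
infinitely often. It is enough to show that $N_n=U(\fb)v_{w\lambda}$ inside
$V(\lambda)$. Put $i=i_n$ and $y=s_iw$. By induction,
$N_{n-1}=U(\fb)v_{y\lambda}$, so $N_n=U(\fp_i)v_{y\lambda}$. The weights of
$V(\lambda)$ are $W$-invariant and $y^{-1}\alpha_i>0$, so
$e_iv_{y\lambda}=0$. Hence $U(\fl_i)v_{y\lambda}=\CC[e_i]v_{w\lambda}$. Writing
$\fp_i=\fm_i\oplus\fl_i$ with $\fm_i\subset\fn^+$, we get
$$N_n=U(\fm_i)\,\CC[e_i]\,v_{w\lambda}=U(\fb)v_{w\lambda}.\qedhere$$
\end{proof}

\subsubsection{}\label{mult}
The next corollary determines all root multiplicities of $\fg$. For
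symmetrizable $A$ it is due to Gorelik~\cite{G}.

\begin{cor}
For $\alpha\in Q\setminus\{0\}$ one has
$$\dim\fg_\alpha=\begin{cases}
\dim\fg'_\alpha+\dim\fg'_{\alpha/2}&\text{if $\alpha/2\in Q$ and $\alpha/2$ is odd},\\
\dim\fg'_\alpha&\text{otherwise.}\end{cases}$$
\end{cor}
\begin{proof}
In $R'$, replace each factor $1-e^{-\alpha}$ with $\alpha$ odd by
$(1-e^{-2\alpha})(1+e^{-\alpha})^{-1}$. This gives a product of the same shape
as $R$. By induction on height, the exponents in such a product are determined
by the product itself. It remains to use $R=R'$.
\end{proof}

\subsubsection{}\label{bounds}
Let $\ol L(\lambda)$ be the simple module of highest weight $\lambda$ over the
hyperalgebra of $\fg'$ in characteristic $2$.

\begin{cor}
For $\lambda\in P^+$ one has
$\ch\ol L(\lambda)\leq\ch L(\lambda)\leq\ch V'(\lambda)$.
\end{cor}
\begin{proof}
The upper bound follows from Theorem~\ref{main}~(i). For the lower bound put
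$\Gamma_\infty=\bigcup_n\Gamma_n\subset V(\lambda)$. By Theorem~\ref{lattice},
its reduction modulo $2$ is the highest weight module $\bigcup_n\ol N_n$, whose
simple quotient is $\ol L(\lambda)$.

Apply to a basis of $(\Gamma_\infty)_\mu$ all monomials in the $e_j^{(a)}$ of
weight $\lambda-\mu$. This gives a matrix with entries in
$(\Gamma_\infty)_\lambda\cong\Zz$. Its rank is $\dim L(\lambda)_\mu$, and its
rank modulo $2$ is $\dim\ol L(\lambda)_\mu$.
\end{proof}

\section{Snowflake modules}\label{snow}
In this section $\lambda\in\fh^*$ need not be integral.

\subsection{Integral roots}\label{integral}
For a real root $\alpha=w\alpha_i$ put $\alpha^\vee=wh_i$. Let $\Delta(\lambda)$
be the set of those $\alpha\in W\{\alpha_i\}_{i\in I}$ for which
$\lambda(\alpha^\vee)$ is an integer, and an even integer if $\alpha$ is odd.
Let $W(\lambda)$ be the group generated by the corresponding reflections. One
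has $\Delta(w.\lambda)=w\Delta(\lambda)$.

As in~\cite{GS}, a quotient $N$ of $M(\lambda)$ is called \emph{snowflake} if
$Re^\rho\ch N$ is $W(\lambda)$-skew-invariant. For $S\subset I$ let $W_S$ be the
group generated by the $s_j$ with $j\in S$, and put
$\Delta_S=W_S\{\alpha_j\}_{j\in S}$.

\subsection{Non-integral Enright functors}\label{nonint}
Suppose that $\alpha_i\notin\Delta(\mu)$, that is, $a:=\mu(H)\notin\ZZ$ for the
triple $(E,H,F)$ of~\ref{evensl2}. Let $\cC^i$ be the Enright functor
of~\cite{GS}: twisted localization at $F$ with parameter $a$, followed by taking
the $E$-locally finite part. We use the following facts.
\begin{enumerate}
\item[(a)] Consider $\fg$-modules on which $E$ is locally nilpotent and $H$ is
diagonalizable. The functor $\cC^i$ is an equivalence from those with
$H$-eigenvalues in $a+\ZZ$ to those with $H$-eigenvalues in $-a+\ZZ$.
\item[(b)] One has $\cC^iM(\mu)=M(s_i.\mu)$.
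\item[(c)] For every quotient $N$ of $M(\mu)$ one has
$Re^\rho\ch\cC^iN=s_i(Re^\rho\ch N)$.
\end{enumerate}
Statement (a) is~\cite[2.2.5]{GS}, which holds for any Lie superalgebra on which
the $\fsl_2$ acts locally finitely. Statements (b) and (c)
are~\cite[3.1, 3.2]{GS}. Their proofs use only (a), rank one calculations and
the triangular decomposition, so they apply to $\fg$.

\subsection{}\label{KW}
\begin{thm}
Assume that $\Delta(\lambda)$ is $W$-conjugate to $\Delta_S$ for some
$S\subset I$, and that $(\lambda+\rho)(\alpha^\vee)>0$ for every positive
$\alpha\in\Delta(\lambda)$. Then $M(\lambda)$ has a largest snowflake quotient
$N(\lambda)$, and
$$Re^\rho\ch N(\lambda)=\sum_{y\in W(\lambda)}\sgn(y)\,e^{y(\lambda+\rho)}.$$
\end{thm}
\begin{proof}
First let $\Delta(\lambda)=\Delta_S$. Then $\lambda(h_j)\in\ZZ_{\geq0}$ for
$j\in S$, and this number is even for $j\in S\cap\tau$. Put
$$N(\lambda)=M(\lambda)\Big/\sum_{j\in S}U(\fn^-)f_j^{\lambda(h_j)+1}v.$$
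This module is parabolically induced from the maximal integrable module of
highest weight $\lambda$ over the Levi subalgebra attached to $S$. The negative
part of this subalgebra is presented by the Serre relations for $S$. So
Theorem~\ref{main} applies to it and gives the required formula. In particular,
$N(\lambda)$ is snowflake.

Let $N$ be any non-zero snowflake quotient of $M(\lambda)$, and let $j\in S$.
The part of $Re^\rho\ch N$ supported on $\lambda+\rho+\ZZ\alpha_j$ is
$e^{\lambda+\rho}(1-e^{-n\alpha_j})$, where $n$ is the least integer with
$f_j^nv=0$ in $N$. If there is no such integer, this part is $e^{\lambda+\rho}$.
Skew-invariance under $s_j$ forces $n=\lambda(h_j)+1$. Hence $N$ is a quotient
of $N(\lambda)$.

In general choose $w$ with $w\Delta(\lambda)=\Delta_S$ and of minimal length in
$W_Sw$. Then $w$ takes the positive roots of $\Delta(\lambda)$ to positive
roots, so the first part of the proof applies to $w.\lambda$. Let
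$w=s_{i_n}\cdots s_{i_1}$ be a reduced expression. The roots
$s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ are positive and are made negative by
$w$, so they do not lie in $\Delta(\lambda)$. Thus~\ref{nonint} applies at each
step of the composition $\cC^{i_n}\circ\cdots\circ\cC^{i_1}$.

This composition gives an order-preserving bijection between the quotients of
$M(\lambda)$ and those of $M(w.\lambda)$, and it transforms $Re^\rho\ch N$ by
$w$. Since $W(\lambda)=w^{-1}W_Sw$, it preserves the snowflake property. The
quotient corresponding to $N(w.\lambda)$ is the required module.
\end{proof}

\section{Index of Notations}
\noindent\ref{constr}\hspace{0.7cm} $A,\ \tau,\ \fg,\ \fg',\ \fb$;\hspace{0.7cm}
\ref{notat}\hspace{0.4cm} $Q,\ W,\ \rho,\ R,\ \partial_i,\ x^{(a)}$;

\noindent\ref{intmod}\hspace{0.7cm} $P^+,\ M(\lambda),\ L(\lambda),\ V(\lambda)$;
\hspace{0.7cm}\ref{evensl2}\hspace{0.4cm} $E,H,F,\ L_i(\mu)$;

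\noindent\ref{twofun}\hspace{0.7cm} $D_i,\ J,\ \cC$;\hspace{0.7cm}
\ref{charzero}\hspace{0.4cm} $\fp_i,\ X_i(N)$;\hspace{0.7cm}
\ref{chartwo}\hspace{0.4cm} $\ol N_n$;

\noindent\ref{lattice}\hspace{0.7cm} $N_n,\ \Gamma_n$;\hspace{0.7cm}
\ref{integral}\hspace{0.4cm} $\Delta(\lambda),\ W(\lambda),\ \Delta_S$, snowflake.

\end{document}
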